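\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\diag}{\mathrm{diag}}

\title{Gravitational waves in bimetric cosmology:\\
uniform solutions and a universal conversion probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two tensor modes of bimetric gravity mix as they cross an expanding universe.
Analytical solutions are available in de~Sitter space and in two separate asymptotic
regimes of the early universe. We solve the sub-horizon dynamics along the whole finite
branch, for any mixture of perfect fluids, with error bounds whose constants do not depend
on the wavenumber or on the graviton mass and stay finite in the general relativity limit.
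In the early universe we obtain one expansion, to all orders, that covers both known regimes
and the range between them. At later times each mode reaches a crossover at which its
evolution is not adiabatic, however high its frequency. We describe this stage by a
convergent series. When a single fluid $p=w\rho$ dominates at the crossover and the graviton
is heavy compared with the Hubble rate, we show that the probability of conversion into the
massive graviton tends to a value $P$ that depends only on $w$ and on the vacuum mixing angle
$\theta_c$. It satisfies the sharp bounds $[\zeta K_1(\zeta)]^2\le P/\sin^2\theta_c\le1$, with
$\zeta=2\sqrt{6(1+w)}/(5+3w)$, and the lower bound is attained in the general relativity
limit. For dust this gives $P\simeq0.37\,\theta_c^2$, where the adiabatic approximation gives
zero and constant mixing gives $\theta_c^2$.
\end{abstract}

\section{Introduction}

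Gravitational waves travel over cosmological distances, so they can accumulate the effects
of very small departures from general relativity (GR). Ghost-free bimetric gravity \cite{HR}
is a natural setting in which to study such effects. It contains a massless and a massive
spin-2 field, it has realistic expansion histories \cite{Viable}, and it reduces to GR when
the ratio $\alpha$ of its two Planck masses goes to zero \cite{Akrami}. Its two tensor modes
are coupled \cite{Comelli}, and oscillate into each other much as neutrinos do
\cite{DNT,Max}.

The couplings depend on time, and existing analytical treatments deal with this in different
ways. De~Felice, Nakamura and Tanaka \cite{DNT} froze the coefficients (see also
Ref.~\cite{Narikawa}). They found that the mixing is controlled by the ratio $x$ of the
splitting due to the two different light cones to the splitting due to the mass, and they
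noticed that at $x=1$ the oscillation length is of the order of the Hubble radius. WKB schemes
for general coupled tensor modes were proposed in Refs.~\cite{BEH,EHLL}, without bounds on the
error. Brizuela, de~Cesare and Soler~Oficial \cite{BCS} studied sub-horizon modes near the GR
limit, for one fluid and a small ratio of the scale factors. In terms of
$\epsilon_*=1/(k\eta_*)$, with $\eta_*$ the end of the epoch considered, they obtained formal
second-order solutions for $\epsilon_*\ll\alpha$ (Class~I) and, by another method, for
$\alpha\ll\epsilon_*$ (Class~II). The range $\epsilon_*\approx\alpha$ was left open, and the
Class~II solution loses accuracy at the nodes of its envelope. The same authors later solved
the de~Sitter case exactly \cite{BCS2}. Most recently, a transfer function for a general
expansion history was derived in Ref.~\cite{Cembranos}, in a model with a constant mixing
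angle and a single light cone.

Here we keep the full time dependence of the bimetric equations and obtain three results.
First, we construct an expansion to all orders whose error bound is uniform in the wavenumber,
in the mass and in $\alpha$, Eq.~\eqref{main}. In the setting of Ref.~\cite{BCS} it gives the
solution by quadratures for every value of $\epsilon_*/\alpha$. Second, we solve the dynamics
over the whole cosmic history by a series in the mixing angle that converges uniformly in the
wavenumber and the mass, Eqs.~\eqref{dyson} and \eqref{Theta}. Third, we show that the passage
through $x=1$ converts a fixed fraction of the wave into massive gravitons, and we compute
this fraction, Eqs.~\eqref{limit} and \eqref{bounds}. The iteration behind the first result is
of a standard type \cite{Neishtadt,Berry}; what has to be shown is that it is uniform when the
two frequencies are very different or nearly equal. To our knowledge, the uniform bounds and
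the conversion law are new.

Section~\ref{sec:bg} describes the background. In Section~\ref{sec:pert} we write the tensor
equations exactly in normal-mode variables and identify their characteristic scale.
Section~\ref{sec:approx} contains the uniform solutions and Section~\ref{sec:conv} the
conversion probability. We conclude in Section~\ref{sec:end}. Two technical estimates are
proved in Appendices~\ref{app:A} and \ref{app:B}.

\medskip
\noindent{\bf Notations and conventions:} The speed of light and $\hbar$ are set to one. A
prime is a derivative with respect to conformal time $\eta$, while $N=\ln a$ and
$\pa=\de/\de N$. The letter $C$ stands for positive constants that may change from line to
line. $K_0$ and $K_1$ are modified Bessel functions.

\section{Bimetric gravity: action and cosmological solutions}\label{sec:bg}

The action is \cite{HR}
\be
S=\frac{M_g^2}{2}\int\de^4x\left[\sqrt{-g}\,R^{(g)}+\alpha^2\sqrt{-f}\,R^{(f)}
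-2m^2\sqrt{-g}\sum_{n=0}^4\beta_ne_n\big(\sqrt{g^{-1}f}\big)\right]+S_{\rm m}~,
\ee
where the $e_n$ are the elementary symmetric polynomials and matter couples only to $g$. We
take spatially flat backgrounds,
\be
\de s_{(g)}^2=a^2(-\de\eta^2+\de\vec x^{\,2})~,\qquad
\de s_{(f)}^2=a^2y^2(-c^2\de\eta^2+\de\vec x^{\,2})~,
\ee
and write $\cH=a'/a=aH>0$. Matter is a finite mixture of separately conserved fluids with
positive densities and constant $w_i>-1$. Its total density and pressure are $\rho_m$ and
$p_m$. On the dynamical branch the field equations are \cite{Viable,BCS}
\be\label{friedmann}
3H^2=\frac{\rho_m}{M_g^2}+m^2(\beta_0+3\beta_1y+3\beta_2y^2+\beta_3y^3)
=\frac{m^2}{\alpha^2}\Big(\frac{\beta_1}{y}+3\beta_2+3\beta_3y+\beta_4y^2\Big)~,
\ee
together with $\pa\ln y=c-1$. Let us define
\be
\Gamma=\beta_1+2\beta_2y+\beta_3y^2~,\quad
\lambda=\beta_1y+\beta_2(1+c)y^2+\beta_3c\,y^3~,\quad
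\mu^2=\frac{m^2\Gamma}{\alpha^2y}~,\quad \sigma=-\pa\ln H~.
\ee
Differentiation of Eq.~\eqref{friedmann} with respect to $y$ gives
\be\label{slopes}
y\frac{\de H^2}{\de y}=2H^2-\mu^2~,\qquad
y\frac{\de\rho_m}{\de y}=-3M_g^2\big[(1+\alpha^2y^2)\mu^2-2H^2\big]~.
\ee
Multiplying by $\pa\ln y$ and using $\pa\rho_m=-3(\rho_m+p_m)$, we obtain two forms of the
relation between the light cones and the graviton mass (cf.\ Refs.~\cite{DNT,Viable}),
\be\label{cminus1}
(c-1)\mu^2=2(\sigma+c-1)H^2~,\qquad
c-1=\frac{\rho_m+p_m}{M_g^2\big[(1+\alpha^2y^2)\mu^2-2H^2\big]}~.
\ee

\subsection{The finite branch}

On the finite branch $\beta_1>0$, and $y$ grows from $0$ to the first zero $y_c$ of the
function $\rho_m(y)$ defined by Eq.~\eqref{friedmann}. Whenever we refer to this branch we
assume that
\be\label{branch}
H_\Lambda^2\equiv H^2(y_c)\ge0~,\qquad \mu^2>2H^2\ \ \text{for }0<y\le y_c~,\qquad
\inf(\lambda/y)>0~.
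\ee
The second condition says that $H$ decreases. It implies the Higuchi bound \cite{FT} and
reduces to it as $\alpha\to0$. The third excludes a tachyonic tensor mode. The vacuum mixing
angle and the Fierz--Pauli mass are given by
\be
\tan\theta_c=\alpha y_c~,\qquad m_{\rm FP}=\mu(y_c)/\cos\theta_c~.
\ee

As an example, take $\beta_1>0>\beta_2$, $\beta_3=\beta_4=0$ and $w_i\le1/3$, with $\beta_0$
such that $H_\Lambda^2\ge0$. Then $\mu^2-2H^2=m^2\beta_1/(3\alpha^2y)$. As $\alpha\to0$ one has
$y_c=\beta_1/(3|\beta_2|)$ and $c-1=3(1+p_m/\rho_m)(1-y/y_c)$, whence
$\lambda/y\ge\beta_1/4$. So the conditions \eqref{branch} hold for all small $\alpha$.

\section{Linear tensor perturbations in normal-mode variables}\label{sec:pert}

\subsection{Exact equations of motion}

For each polarization and wavenumber $k$, the tensor perturbations $h$ and $\tilde h$ of the
two metrics obey, in the absence of anisotropic stress \cite{Comelli,BCS},
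\begin{subequations}\label{eom}
\begin{align}
&h''+2\cH h'+k^2h+a^2m^2\lambda\,(h-\tilde h)=0~,\\
&\tilde h''+\Big(2c\cH-\frac{c'}{c}\Big)\tilde h'+c^2k^2\tilde h
+\frac{c}{\alpha^2y^2}\,a^2m^2\lambda\,(\tilde h-h)=0~.
\end{align}
\end{subequations}
The coefficients are real, so it is enough to consider real solutions. We introduce
\be\label{defs}
\tan\theta=\frac{\alpha y}{\sqrt c}~,\qquad M^2=\frac{a^2m^2\lambda}{\sin^2\theta}~,\qquad
x=\frac{(c^2-1)k^2}{M^2}~,
\ee
and the unit vectors $\mathbf n=(-\sin\theta,\cos\theta)^T$ and $\mathbf f=(0,1)^T$. With
$Z=a\,\diag(1,\tan\theta)$, $\mathbf q=Z(h,\tilde h)^T$ and $\mathbf p=Z(h',\tilde h')^T$,
the system \eqref{eom} becomes
\be\label{qp}
\mathbf q'=\mathbf p+Z'Z^{-1}\mathbf q~,\qquad \mathbf p'=-W\mathbf q-Z'Z^{-1}\mathbf p~,\qquad
W=k^2+M^2(\mathbf n\mathbf n^T+x\,\mathbf f\mathbf f^T)~.
\ee
The matrix $W$ is diagonalized as in Ref.~\cite{DNT}. Define $D$ and $\vartheta\in(0,\theta)$ by
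\be\label{D}
De^{2i\vartheta}=x+e^{2i\theta}~,\qquad\text{so that}\qquad
D^2=(1+x)^2\cos^2\theta+(1-x)^2\sin^2\theta~.
\ee
In particular $(1+x)\cos\theta\le D\le1+x$. The eigenvectors are
$\mathbf e_1=(\cos\vartheta,\sin\vartheta)^T$ and $\mathbf e_2=(-\sin\vartheta,\cos\vartheta)^T$,
and the eigenvalues $k^2+\frac12M^2(1+x\mp D)$ can be written as sums of positive terms,
\be\label{omega}
\omega_1^2=k^2+\frac{2M^2x\sin^2\theta}{1+x+D}~,\qquad \omega_2^2=\omega_1^2+M^2D~.
\ee

We now set $Q_j=\omega_j^{1/2}\,\mathbf e_j\cdot\mathbf q$ and
$P_j=\omega_j^{-1/2}\,\mathbf e_j\cdot\mathbf p$. Using $\mathbf e_1'=\vartheta'\mathbf e_2$,
$\mathbf e_2'=-\vartheta'\mathbf e_1$ and $\sin2\vartheta=\sin2\theta/D$, Eq.~\eqref{qp} turns
into $Q'=\omega P+\mathcal KQ$ and $P'=-\omega Q-\mathcal K^TP$. Here
$\omega=\diag(\omega_1,\omega_2)$ and
\be\label{K}
\begin{gathered}
\mathcal K_{jj}=\cH+\frac{\omega_j'}{2\omega_j}+(\ln\tan\theta)'\,(\mathbf f\cdot\mathbf e_j)^2~,\\
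\mathcal K_{12}=\sqrt{\frac{\omega_1}{\omega_2}}\Big(\frac{\theta'}{D}+\vartheta'\Big)~,\qquad
\mathcal K_{21}=\sqrt{\frac{\omega_2}{\omega_1}}\Big(\frac{\theta'}{D}-\vartheta'\Big)~.
\end{gathered}
\ee
The complex amplitudes $\psi_j=(Q_j+iP_j)/\sqrt2$, whose squared moduli are the actions of the
two normal modes, therefore satisfy
\be\label{psi}
\psi'=(-i\omega+\hat A)\psi+\hat S\bar\psi~,\qquad
\hat A=\frac{\mathcal K-\mathcal K^T}{2}\equiv\begin{pmatrix}0&A\\-A&0\end{pmatrix}~,\qquad
\hat S=\frac{\mathcal K+\mathcal K^T}{2}~.
\ee
This is equivalent to Eq.~\eqref{eom}; no term has been dropped. The observable mode is
\be\label{h}
h=\frac{\sqrt2}{a}\,\mathrm{Re}\left[\frac{\cos\vartheta}{\sqrt{\omega_1}}\,\psi_1
-\frac{\sin\vartheta}{\sqrt{\omega_2}}\,\psi_2\right]~.
\ee

\subsection{The characteristic scale}\label{sec:scale}

Two ratios measure how slowly the coefficients of Eq.~\eqref{psi} vary,
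\be
\epsilon=\frac{\cH}{k}~,\qquad \gamma=\frac{\cH}{\omega_2-\omega_1}~.
\ee
Sub-horizon modes have $\epsilon\ll1$, but $\gamma$ need not be small. Indeed, the first
relation in Eq.~\eqref{cminus1} and the definitions \eqref{defs} give the exact identity
\be\label{kappa}
(c^2-1)M^2=4\kappa^2\cH^2~,\qquad
\kappa^2\equiv\frac{c(c+1)(\sigma+c-1)}{2\cos^2\theta}\,\frac{\lambda}{y\Gamma}~,
\ee
where $\kappa$ is bounded whatever the graviton mass (Appendix~\ref{app:A}). It follows that
\be\label{L}
x=(kL)^2~,\qquad L\equiv\frac{c^2-1}{2\kappa\cH}=\frac{2\kappa\cH}{M^2}~,\qquad
M^2=\frac{2\kappa\cH k}{\sqrt x}~.
\ee
We call $kL=1$ the \emph{crossover}. There $D=2\cos\theta$, and
\be\label{gap}
\omega_2-\omega_1=\frac{M^2D}{\omega_1+\omega_2}\le2\kappa\cos\theta\;\cH\qquad(x=1)~.
\ee
Thus no choice of $k$, $m$ or $\alpha$ makes $\gamma$ small at the crossover. This is the exact
form of the observation of Ref.~\cite{DNT} recalled in the Introduction.

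The identity \eqref{kappa} also bears on the classification of Ref.~\cite{BCS}. For small $y$
and one fluid, $c=4+3w$ and $\sigma=(c-1)/2$, so that $M^2\simeq3c\,\cH^2$. The coupling
$M^2/k^2\simeq3c\,\epsilon^2$ is then small for every sub-horizon mode, regardless of $\alpha$.
In the notation of that reference, the Friedmann equation fixes $B_1\simeq3\alpha^2y_*$, which
cancels the factor $\alpha^{-2}$ responsible for the strong coupling of Class~II. On actual
solutions, sub-horizon modes with $M\gg k$ occur only later, when $c$ is close to one. The next
section covers both the actual solutions and the equations with freely chosen couplings.

\section{Approximate analytical solutions: uniform expansions}\label{sec:approx}

\subsection{Size of the couplings}

For a positive function $g$, we write $f\prec g$ if $|\pa^jf|\le C_j\,g$ for every $j\ge0$.
We call $g$ \emph{regular} if $g\prec g$, or equivalently if $\pa\ln g\prec1$. The Leibniz and
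chain rules give the following properties. Relations $\prec$ can be added and multiplied.
Sums, products and real powers of regular functions are regular. If $f\prec g$ and $f\ge g/C$,
then $f$ is regular. Finally, multiplying a regular function by a positive constant does not
change the $C_j$. Our only hypothesis on the background, until Section~\ref{sec:whole}, is
\be\label{hyp}
\cH,\ M,\ c-1\ \text{and}\ \tan\theta\ \text{are regular}~,\qquad c+\tan\theta\le C~.
\ee
All constants below depend only on those in \eqref{hyp}. In particular they do not depend on
$k$, on the overall size of $M$, or on how small $\theta$ is. Appendix~\ref{app:A} shows that
\eqref{hyp} holds on the entire finite branch, uniformly in $m$ and as $\alpha\to0$.

Under this hypothesis $x$, $\sin\theta$ and $\cos\theta$ are regular. Since $D^2\prec(1+x)^2$
and $D\ge(1+x)/C$, so is $D$. By Eq.~\eqref{omega}, so are $\omega_1$, $\omega_2$,
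$\omega_2-\omega_1=M^2D/(\omega_1+\omega_2)$, $\epsilon$ and $\gamma$. From Eq.~\eqref{D} we have
$\cos2\vartheta=(x+\cos2\theta)/D\prec1$ and
\be\label{vartheta}
\vartheta'=\frac{(1+x\cos2\theta)\,\theta'-\frac12x'\sin2\theta}{D^2}~.
\ee
Hence $\mathcal K_{jj}\prec\cH$ and $\mathcal K_{12}\prec\cH\sin\theta$.

The entry $\mathcal K_{21}$ needs more care, because it contains the factor
$\sqrt{\omega_2/\omega_1}$, which is unbounded at strong coupling. From
$\omega_2^2\le k^2+M^2(1+x)\le c^2k^2(1+1/x)$, this factor is at most $\sqrt c\,(1+1/x)^{1/4}$.
It is compensated by a cancellation: Eq.~\eqref{vartheta} and $D^2-1=x(x+2\cos2\theta)$ give
\be
\frac{\theta'}{D}-\vartheta'=\frac{x}{D^2}\left[\Big(\frac{x+2\cos2\theta}{D+1}-\cos2\theta\Big)\theta'
+\frac{x'}{2x}\sin2\theta\right]~,
\ee
which carries an overall factor of $x$. Therefore $\mathcal K_{21}\prec\cH\sin\theta$ as well.
The same two formulae yield the pointwise bound
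\be\label{Abound}
|A|\le C\left[\frac{|\theta'|}{1+x}+\cH\sin\theta\,\frac{x^{3/4}}{(1+x)^{7/4}}\right]~.
\ee

\subsection{Removal of the couplings order by order}\label{sec:iter}

For $\Psi=(\psi,\bar\psi)$, Eq.~\eqref{psi} reads
\be
\Psi'=(-i\Omega+B)\Psi~,\qquad \Omega=\diag(\omega_1,\omega_2,-\omega_1,-\omega_2)~,\qquad
B=\begin{pmatrix}\hat A&\hat S\\ \hat S&\hat A\end{pmatrix}\prec\cH~.
\ee
Both $-i\Omega$ and $B$ belong to the Lie algebra $\mathfrak g$ of linear canonical
transformations, which consists of the matrices
$\left(\begin{smallmatrix}\mathsf a&\mathsf s\\ \bar{\mathsf s}&\bar{\mathsf a}\end{smallmatrix}\right)$
with $\mathsf a$ anti-Hermitian and $\mathsf s$ symmetric. We split each $X\in\mathfrak g$ into
a part $X^\parallel$ that is kept and a part $X^\perp$ that is removed, in one of two ways:
\begin{itemize}
\item Scheme (i): $X^\parallel$ consists of the two diagonal blocks, and $\delta\equiv\epsilon$.
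\item Scheme (ii): $X^\parallel$ is the diagonal of $X$, and $\delta\equiv\epsilon+\gamma$.
\end{itemize}
In both cases $X^\parallel$ is anti-Hermitian, and $\cH/(\Omega_I-\Omega_J)\prec\delta$ for
each removed entry $(I,J)$. On an interval $[\eta_i,\eta_f]$ of any length we define
\be
E_n=\sup\delta^n+\int_{\eta_i}^{\eta_f}\delta^n\,\cH\,\de\eta~,
\ee
and we assume $E_1\le1$.

We claim that for each $n$ there is a canonical transformation $\Psi=T_n\Phi$, with
$T_n^{\pm1}=1+O(\delta)$, such that
\be\label{induct}
\Phi'=(-i\Omega+G_n+B_n)\Phi~,\qquad G_n=G_n^\parallel\prec\cH~,\qquad B_n\prec\cH\delta^n~,
\ee
and $G_n,B_n\in\mathfrak g$. For $n=0$ take $T_0=1$, $G_0=0$ and $B_0=B$. Given the step $n$, set
\be\label{Y}
Y_{IJ}=\frac{(B_n^\perp)_{IJ}}{i(\Omega_I-\Omega_J)}~,\qquad T_{n+1}=T_ne^{Y}~,\qquad
G_{n+1}=G_n+B_n^\parallel~,
\ee
with $Y^\parallel=0$. Then $Y\in\mathfrak g$, $Y\prec\delta^{n+1}$ and
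$[-i\Omega,Y]=-B_n^\perp$. The generator of the transformed equation is
\be\label{newgen}
-i\Omega-\int_0^1e^{-vY}\big(B_n^\perp+Y'\big)e^{vY}\de v+e^{-Y}(G_n+B_n)e^{Y}~.
\ee
The matrix $\Omega$, which can be arbitrarily large, appears only in the first term. If we
replace the exponentials by the identity and drop $Y'$, we obtain $-i\Omega+G_{n+1}$. The
difference defines $B_{n+1}\in\mathfrak g$. Each of its terms contains either
$Y'\prec\cH\delta^{n+1}$, or a factor $Y$ multiplying a matrix $\prec\cH$. This proves
Eq.~\eqref{induct} for all $n$.

Let $\mathcal U_n(\eta)$ be the propagator of $-i\Omega+G_n$ from $\eta_i$ to $\eta$. It is
unitary, so by Gr\"onwall's inequality it differs from the propagator of Eq.~\eqref{induct} by
at most $\exp\int\|B_n\|\de\eta-1\le C_nE_n$. We conclude that every solution of
Eq.~\eqref{eom} satisfies, for all $n\ge1$ and $\eta_i\le\eta\le\eta_f$,
\be\label{main}
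\boxed{\ \big|\Psi(\eta)-T_n(\eta)\,\mathcal U_n(\eta)\,T_n(\eta_i)^{-1}\Psi(\eta_i)\big|
\le C_nE_n\,|\Psi(\eta_i)|~.\ }
\ee
The matrices $T_n$ and $G_n$ are explicit functions of the background and of finitely many of
its derivatives. In scheme (ii) $G_n$ is diagonal, so the solution is given by quadratures.

\subsection{Class I, Class II and the intermediate modes}

Let us write out scheme (ii) for $n=2$. The diagonal of $B$ vanishes, so $G_1=0$, and
Eq.~\eqref{newgen} gives $B_1=\frac12[B,Y]-Y'+O(\cH\delta^2)$. Only the commutator contributes
to the diagonal at leading order. Up to an error $CE_2|\psi(\eta_i)|$, the general solution is
therefore
\begin{subequations}\label{second}
\begin{align}
\psi_j&=\Phi_j+\frac{iA}{\omega_2-\omega_1}\,\Phi_{3-j}
-i\sum_{l=1}^2\frac{\hat S_{jl}}{\omega_j+\omega_l}\,\bar\Phi_l~,\\
\Phi_j&=\Phi_j(\eta_i)\exp\left\{-i\int_{\eta_i}^{\eta}\bigg[\omega_j+\frac{(-1)^jA^2}{\omega_2-\omega_1}
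-\sum_{l=1}^2\frac{\hat S_{jl}^2}{\omega_j+\omega_l}\bigg]\de\eta\right\}~.
\end{align}
\end{subequations}

In the setting of Ref.~\cite{BCS}, $c=4+3w>1$ is constant, $\cH$ and $y\le y_*$ are powers of
$a$, and $w\ne-1/3$. If $\lambda/y$ is positive on $[0,y_*]$, hypothesis \eqref{hyp} holds with
constants independent of $m$ and of $\alpha\le1$, whether or not the couplings satisfy the
Friedmann constraint. Put $r=M^2(1+x)/k^2$, so that $r\ge c^2-1$. Since $r/\sqrt{1+r}$ is
increasing,
\be
\omega_2-\omega_1\ge\frac{M^2D}{2\omega_2}\ge\frac{k\,r\cos\theta}{2\sqrt{1+r}}
\ge\frac{c^2-1}{2c}\,k\cos\theta~.
\ee
Hence $\gamma\le C\epsilon$. As $\epsilon$ is a nonzero power of $a$, we find
\be
E_n\le C_n\,\epsilon_{\max}^n\qquad\text{for every value of }\epsilon_*/\alpha~,
\ee
where $\epsilon_{\max}$ is the largest value of $\cH/k$ in the interval. Equations \eqref{main}
and \eqref{second} thus cover Class~I, Class~II and all the modes between them, at all times
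in the interval, including the nodes of the envelope.

The two classes correspond to the two ends of the range of $x$, which at fixed couplings $B_n$
of Ref.~\cite{BCS} scales as $\alpha^2/\epsilon_*^2$. For $x\gg1$ we have $\vartheta\simeq0$,
$\omega_1^2\simeq k^2+M^2\sin^2\theta$ and $\omega_2^2\simeq c^2k^2+M^2\cos^2\theta$, which are
the frequencies of Class~I. For $x\ll1$ we have $\vartheta\simeq\theta$ and
$\omega_2\simeq M\gg\omega_1$, and the second term of Eq.~\eqref{h} is the fast superimposed
oscillation of Class~II.

\subsection{The whole finite branch and the general-relativity limit}\label{sec:whole}

Because of Eq.~\eqref{gap}, scheme (ii) cannot be continued through the crossover. From now on
we use scheme (i), so that $E_n$ involves $\epsilon=\cH/k$ only. Over a radiation era, a matter
era and a finite stretch of accelerated expansion, $E_1$ is of the order of $\epsilon_{\max}$.
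For $n=1$, Eq.~\eqref{main} states that
\be\label{two}
|\psi(\eta)-U(\eta)\psi(\eta_i)|\le CE_1|\psi(\eta_i)|~,\qquad U'=(-i\omega+\hat A)U~,\quad U(\eta_i)=1~.
\ee
Since $U$ is unitary, the total action $|\psi_1|^2+|\psi_2|^2$ is conserved up to $O(E_1)$.

Let $\varphi_j=\int_{\eta_i}^\eta\omega_j\de\eta$, $\varphi=\varphi_2-\varphi_1$ and
$\Theta=\int_{\eta_i}^{\eta_f}|A|\de\eta$. We solve Eq.~\eqref{two} by iteration in $\hat A$. By
unitarity, the remainder after the term of order $n$ is at most $\Theta^{n+1}/(n+1)!$. For
instance,
\begin{subequations}\label{dyson}
\begin{align}
\left|e^{i\varphi_1}U_{11}-1+\int_{\eta_i}^\eta\!\de\eta_1\int_{\eta_i}^{\eta_1}\!\de\eta_2\,
A(\eta_1)A(\eta_2)\,e^{-i\varphi(\eta_1)+i\varphi(\eta_2)}\right|&\le\frac{\Theta^4}{24}~,\\
\left|e^{i\varphi_2}U_{21}+\int_{\eta_i}^\eta\!\de\eta_1\,A(\eta_1)\,e^{i\varphi(\eta_1)}\right|
&\le\frac{\Theta^3}{6}~.\label{dysonb}
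\end{align}
\end{subequations}

It remains to bound $\Theta$. Appendix~\ref{app:A} shows that on the finite branch
$\theta\le\theta_c$ and $|\theta'|\le C(c-1)\cH\sin\theta$, and that there is a value
$y_0\in[y_c/2,y_c)$ such that
\be\label{epochs}
x\ge\frac{1}{C\epsilon^2}\quad\text{for }y\le y_0~,\qquad\qquad
\pa\ln x\le-1\quad\text{for }y\ge y_0~.
\ee
So a mode with small enough $\epsilon$ goes through the crossover at most once, and does so in
the second epoch. In the first epoch, Eq.~\eqref{Abound} gives
$|A|\le C\cH\epsilon^2\sin\theta_c$. In the second, $\int(c-1)\de N\le\ln(y_c/y_0)\le\ln2$, while
$\de N\le|\de x|/x$ and $\int_0^\infty x^{-1/4}(1+x)^{-7/4}\de x=4/3$. Therefore
\be\label{Theta}
\boxed{\ \Theta\le C\sin\theta_c~,\ }
\ee
with $C$ independent of $k$, of $m$ and of the length of the interval. The series thus
converges uniformly in these quantities, and near the GR limit its $n$-th term is
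$O(\alpha^n)$.

As a consequence, GR is approached uniformly. By Eqs.~\eqref{omega} and \eqref{L},
\be
0\le\omega_1-k\le2\kappa\cH\sin^2\theta\,\frac{\sqrt x}{1+x}~.
\ee
Integrating over the two epochs \eqref{epochs} as before, we get
$|\varphi_1-k(\eta-\eta_i)|\le C\sin^2\theta_c$. For initial data with
$|\psi_2|\le|\psi_1|\sin\theta_c$, Eqs.~\eqref{h} and \eqref{two}--\eqref{Theta} then give
\be\label{GR}
\left|a\sqrt{k/2}\;h(\eta)-\mathrm{Re}\big[\psi_1(\eta_i)e^{-ik(\eta-\eta_i)}\big]\right|
\le C\big(\sin^2\theta_c+E_1\big)|\psi_1(\eta_i)|~.
\ee
Apart from the usual corrections to geometric optics, the waveform differs from that of GR by
$O(\alpha^2)$. Neither a large mass nor a long distance enhances the difference.

\section{Conversion of gravitons at the crossover}\label{sec:conv}

\subsection{The limiting equation}

Consider a wave with $\psi_2(\eta_i)=0$ that reaches $x=1$ at $N=N_\times$. Well before the
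crossover $\vartheta\simeq0$, so the wave is a perturbation of the physical metric alone. Well
after it, the two normal modes are the massless and the massive graviton. The conversion
probability is the fraction of the action that ends up in the latter,
\be
P=|\psi_2(\eta_f)|^2/|\psi_1(\eta_i)|^2~.
\ee
Suppose that at the crossover $H\ll\mu$ and one fluid, with density $\rho_w$ and parameter $w$,
drives the expansion. This is expressed by the smallness of
\be\label{Delta}
\Delta=\left[(c-1)+\frac{H_\Lambda^2}{H^2}+\Big(1-\frac{\rho_w}{\rho_m}\Big)\right]_{N=N_\times}~.
\ee
As $\Delta\to0$ at fixed $N-N_\times$, we have $\theta\to\theta_c$, $\sigma\to3(1+w)/2$,
$\kappa\to\sqrt\sigma/\cos\theta_c$, $\omega_j/k\to1$ and $A\to\vartheta'$. By Eq.~\eqref{L}, the
variable $t\equiv x^{-1/2}$ grows as $a^{1+\sigma}$. For
$\chi=e^{ik\eta}(\psi_1\mathbf e_1+\psi_2\mathbf e_2)$, the evolution \eqref{two} then becomes
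\be\label{model}
i\frac{\de\chi}{\de t}=\frac{\nu}{2}\Big(\mathbf n\mathbf n^T+\frac{1}{t^2}\,\mathbf f\mathbf f^T\Big)\chi~,\qquad
\nu=\frac{\zeta}{\cos\theta_c}~,\qquad
\zeta=\frac{2\sqrt\sigma}{1+\sigma}=\frac{2\sqrt{6(1+w)}}{5+3w}\le1~,
\ee
with $\mathbf n$ evaluated at $\theta_c$. Both $k$ and $m$ have dropped out. For the solution
with $\chi\to(1,0)^T$ as $t\to0^+$, we define $F(\zeta,\theta_c)$ by
\be
\lim_{t\to\infty}|\mathbf n\cdot\chi|=F\sin\theta_c~.
\ee

Appendix~\ref{app:B} justifies this reduction. It shows that, for any $T\ge1$ such that the
window $|N-N_\times|\le T$ lies within the interval considered,
\be\label{limit}
\boxed{\ \left|\frac{\sqrt P}{\sin\theta_c}-F(\zeta,\theta_c)\right|
\le C\left(E_1+e^{-3T/4}+\Delta\,e^{CT}\right)~.\ }
\ee
The right-hand side tends to zero if $E_1,\Delta\to0$ and $T\to\infty$ slowly enough, and it
does so uniformly as $\alpha\to0$. The simplest instance is a fixed background with
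$H_\Lambda=0$ and one fluid with $w>-1/3$. Fix $\eta_i$, and let $\eta_f=\infty$ and
$k\to\infty$. Then $E_1=O(1/k)$, $N_\times\to\infty$ and $\Delta\to0$, so that
$P\to F^2\sin^2\theta_c$.

\subsection{Solution for arbitrary mixing angle}

Equation \eqref{model} also describes two neutrino flavours in a density that falls as the
inverse square of the distance. The semiclassical formulae used in that context \cite{KP,KT}
are asymptotic in a large adiabaticity parameter, whereas here $\zeta\le1$. We shall instead
move to imaginary $t$, where the problem does not oscillate.

The points $t=0$ and $t=\infty$ are irregular singularities of rank one with distinct leading
eigenvalues. Near such a point, in any sector of opening less than $\pi$, there is a basis of
solutions asymptotic to the formal ones \cite[Theorem~12.3]{Wasow}. No powers of $t$ multiply
the exponentials, because Eq.~\eqref{model} has no $1/t$ term. In the sector
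$0\le\arg t\le\pi/2$ we thus have the bases
\begin{align}
t\to0&:& &(1,0)^T+O(t)~, & &e^{i\nu/(2t)}\big[\mathbf f+O(t)\big]~,\\
t\to\infty&:& &(\cos\theta_c,\sin\theta_c)^T+O(1/t)~, & &e^{-i\nu t/2}\big[\mathbf n+O(1/t)\big]~.
\end{align}
Our solution is the first one at $t=0$, and $F\sin\theta_c$ is the modulus of its coefficient
along the second one at infinity. On the ray $t=iu$ that second solution is dominant. Hence
$F=\lim_{u\to\infty}|X(u)|$, where
\be
X=-e^{-\nu u/2}\,\frac{\mathbf n\cdot\chi(iu)}{\sin\theta_c}~,\qquad
V=-e^{-\nu u/2}\,\frac{\mathbf f\cdot\chi(iu)}{\sin\theta_c}~.
\ee
Using $\mathbf n\cdot\mathbf f=\cos\theta_c$, we find
\be\label{XV}
\frac{\de X}{\de u}=-\frac{\zeta}{2u^2}V~,\qquad
\frac{\de V}{\de u}=\frac\zeta2X-\frac\nu2\Big(1+\frac1{u^2}\Big)V~,
\ee
with $X\to1$ and $V=O(u)$ as $u\to0$. Up to normalization this is the only solution bounded at
$u=0$, so it is real. In terms of $\tau=\ln u$, the ratio $R=V/(uX)$ obeys
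\be\label{riccati}
\frac{\de R}{\de\tau}=\frac\zeta2(1+R^2)-(1+\nu\cosh\tau)R~,\qquad
\frac{\de\ln X}{\de\tau}=-\frac\zeta2R~.
\ee
Since $R$ is bounded as $\tau\to-\infty$, it satisfies
\be\label{volterra}
R(\tau)=\frac\zeta2\int_{-\infty}^\tau e^{-(\tau-\tau_1)-\nu(\sinh\tau-\sinh\tau_1)}
\big[1+R(\tau_1)^2\big]\de\tau_1~.
\ee
Thus $R>0$, and $R\to0$ as $\tau\to-\infty$. The constant $R_*=2-\sqrt3$ obeys $1+R_*^2=4R_*$,
so at $R=R_*$ the right-hand side of the first equation in \eqref{riccati} is at most
$(2\zeta-1-\nu)R_*\le0$. By comparison, $R$ exists for all $\tau$ and $0<R\le R_*$. Therefore
$X$ never vanishes, and we arrive at the exact expression
\be\label{Fexact}
F=\exp\left(-\frac\zeta2\int_{-\infty}^{\infty}R\,\de\tau\right)~.
\ee

We can now insert $1\le1+R^2\le4R_*$ in Eq.~\eqref{volterra}. In the variables
$(\tau+\tau_1)/2$ and $\varrho=(\tau-\tau_1)/2$, the integral over the first gives a Bessel
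function, and
\be\label{I}
I\le-\ln F\le(8-4\sqrt3)\,I~,\qquad
I=\zeta^2\int_0^\infty e^{-2\varrho}\,K_0\!\left(\frac{2\zeta\sinh\varrho}{\cos\theta_c}\right)\de\varrho~.
\ee
As $8-4\sqrt3<1.072$, a single integral determines $\ln F$ to within $7.2\%$ for every fluid
and every mixing angle. It also shows that $F<1$, and that $F\to1$ as $\theta_c\to\pi/2$.

\subsection{Small mixing and sharp bounds}

The system \eqref{XV} remains meaningful at $\theta_c=0$, where $\nu=\zeta$. There it is
solved by
\be
X=\frac\zeta2\,e^{\zeta/(2u)}\int_0^ue^{-\frac\zeta2(v+1/v)}\,\frac{\de v}{v^2}~,\qquad
V=X-e^{-\zeta u/2}~.
\ee
The conditions at $u=0$ hold because $e^{-\zeta u/2}\le X\le1$. Letting $u\to\infty$, we obtain
\be\label{F0}
F_0\equiv F(\zeta,0)=\zeta K_1(\zeta)\ge K_1(1)=0.6019\ldots~,
\ee
where we used that $\zeta K_1(\zeta)$ is decreasing. Equation \eqref{dysonb} provides an
independent check in real time. To first order in $\theta_c$, and with $v=(t-1/t)/2$, one has
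$\varphi=\zeta v+\text{const}$ and $A\,\de\eta=\frac12\theta_c(1+v^2)^{-3/2}\de v$. The Fourier
integral equals $\theta_c\,\zeta K_1(\zeta)$, as it should.

Next we compare two mixing angles at fixed $\zeta$. Let $R_1$ and $R_2$ correspond to
$\nu_1<\nu_2$. Their difference $d=R_1-R_2$ is bounded and obeys
\be\label{diff}
\frac{\de d}{\de\tau}+\Big[1+\nu_1\cosh\tau-\frac\zeta2(R_1+R_2)\Big]d=(\nu_2-\nu_1)R_2\cosh\tau~.
\ee
The bracket exceeds $1$ and the source is positive, so $d>0$. Hence $F$ increases strictly with
$\theta_c$. To bound the increase, take $\nu_1=\zeta$ and $\nu_2=\nu$, divide Eq.~\eqref{diff}
by $\cosh\tau$, and integrate by parts:
\be
\int\left[\zeta+\frac{1+\tanh\tau-\frac\zeta2(R_1+R_2)}{\cosh\tau}\right]d\;\de\tau
=(\nu-\zeta)\int R_2\,\de\tau~.
\ee
This bracket is at least $\zeta(1-R_*)$. By Eq.~\eqref{Fexact},
$\ln(F/F_0)\le(\sec\theta_c-1)|\ln F|/(\sqrt3-1)$, and $|\ln F|\le|\ln K_1(1)|<0.508$. Altogether,
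\be\label{bounds}
\boxed{\ \zeta K_1(\zeta)\le F(\zeta,\theta_c)\le
\min\left\{1,\ \zeta K_1(\zeta)\,e^{0.7(\sec\theta_c-1)}\right\}~.\ }
\ee
So $F$ rises monotonically from $\zeta K_1(\zeta)$ in the GR limit to $1$ as
$\theta_c\to\pi/2$. For $\theta_c\le10^\circ$ it equals $\zeta K_1(\zeta)$ to within $1.1\%$.
Tabulated Bessel functions \cite{AS} give the following values.
\begin{center}
\begin{tabular}{lcccc}
\hline
 & $w$ & $\zeta$ & $F_0$ & $P/\theta_c^2$ as $\theta_c\to0$\\
\hline
dust & $0$ & $2\sqrt6/5$ & $0.610$ & $0.373$\\
radiation & $1/3$ & $2\sqrt2/3$ & $0.626$ & $0.392$\\
\hline
\end{tabular}
\end{center}
For any fluid and any angle, the limiting probability exceeds $0.36\sin^2\theta_c$. An
approximation in which the two normal modes propagate independently predicts $P=0$, and so it
fails across the crossover even as $k\to\infty$.

\subsection{Luminosity distance and echoes}

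For dust and a cosmological constant, with $H\ll\mu$ and $a=1/(1+z)$, Eqs.~\eqref{cminus1} and
\eqref{defs} give
\be
x\simeq\frac{6\,\Omega_mH_0^2\,k^2\,(1+z)^5}{m_{\rm FP}^4\cos^2\theta_c}~.
\ee
Take $m_{\rm FP}=10^{-22}\,$eV, $H_0=1.5\times10^{-33}\,$eV, $\Omega_m=0.3$ and small mixing.
The crossover then occurs at $z\approx6$ for a wave of $10\,$Hz, and at $z\approx2$ for
$100\,$Hz. More generally, it lies at moderate redshift whenever $m_{\rm FP}^2$ is not much
larger than $kH_0$, which is the scale at which oscillations become visible
\cite{BCS2,Cembranos}.

As in those references, let the source excite only $h$, with the same amplitude as in GR. If
$x\gg1$ at emission and $x\ll1$ today, Eq.~\eqref{h} shows that the massless and massive
components arrive with amplitudes $\cos\theta_c\sqrt{1-P}$ and $\sin\theta_c\sqrt P$ relative to
GR, for $k\gg m_{\rm FP}$. In the limit described by Eq.~\eqref{limit}, and when the two
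components are resolved in time,
\be\label{dL}
\frac{d_L^{\rm gw}}{d_L^{\rm em}}=\frac{1}{\cos\theta_c\sqrt{1-F^2\sin^2\theta_c}}~,\qquad
\left|\frac{h_{\rm echo}}{h_{\rm GR}}\right|=F\sin^2\theta_c~.
\ee
The constant-mixing values $1/\cos^2\theta_c$ and $\sin^2\theta_c$ \cite{BCS2,Cembranos}, which
are appropriate for emission after the crossover, correspond to $F=1$. For a crossover in the
matter era and small mixing, Eq.~\eqref{dL} gives instead $1+0.69\,\theta_c^2$ and
$0.61\,\theta_c^2$. If the source or the observer is close to the crossover, or if dark energy
is important there, the signal is given by the series \eqref{dyson}.

\section{Conclusion}\label{sec:end}

We have solved the sub-horizon tensor dynamics of bimetric cosmology with errors that are
controlled uniformly in the wavenumber, in the graviton mass and in the approach to GR. The
key step is that, in normal-mode variables, every coupling is bounded by a multiple of the
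Hubble rate. The two classes of Ref.~\cite{BCS} and the modes between them are then described
by one expansion, valid to all orders. The restrictions to a small ratio of the scale factors
and to a single fluid are removed by the series \eqref{dyson}.

The Friedmann equations tie the difference between the light cones to the graviton mass. As a
result, the splitting of the two frequencies at the crossover is at most of the order of the
Hubble rate, and the adiabatic approximation fails there at all frequencies. The fraction of
the wave that becomes massive is $F^2\sin^2\theta_c$, with $F=\zeta K_1(\zeta)$ in the GR limit.

Our analysis has three main limitations. We have shown that the constants in
Eqs.~\eqref{main}, \eqref{Theta} and \eqref{limit} are uniform, but we have not evaluated them.
We have not treated horizon crossing. Finally, we have assumed a homogeneous background. This
leaves aside the early-time instability of the scalar sector \cite{Comelli,Akrami}, as well as
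the clustering of matter, which changes the local value of $x$ \cite{DNT}. The effect of
clustering should be assessed before Eq.~\eqref{dL} is compared with data.

\appendix

\section{Estimates on the finite branch}\label{app:A}

By Eq.~\eqref{friedmann}, $y\rho_m$ and $y(H^2-H_\Lambda^2)$ are polynomials in $y$, positive at
$y=0$. By Eqs.~\eqref{slopes} and \eqref{branch}, they are positive on $[0,y_c)$ and have a
simple zero at $y_c$. The polynomial $y[(1+\alpha^2y^2)\mu^2-2H^2]$ is positive on $[0,y_c]$,
and so is $\Gamma$. Together with Eq.~\eqref{cminus1}, this gives
\be\label{gi}
\frac{\rho_m}{M_g^2}=\frac{m^2}{\alpha^2}\,\frac{y_c-y}{y}\,g_1~,\qquad
H^2=H_\Lambda^2+\frac{m^2}{\alpha^2}\,\frac{y_c-y}{y}\,g_2~,\qquad
c-1=\frac{\rho_m+p_m}{\rho_m}\,(y_c-y)\,g_3~,
\ee
where the $g_i(y)$ are smooth and positive on $[0,y_c]$.

The density of each fluid is a power of $a$. Hence $(\rho_m+p_m)/\rho_m$ is regular, and it
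lies between the smallest and the largest of the $1+w_i$. Repeated differentiation of
$\pa y=(c-1)y$, with Eq.~\eqref{gi}, gives $y\prec1$, and then $g_i(y)\prec1$ and $c\prec1$.
Moreover,
\be
\pa\ln y=c-1\prec1~,\qquad \pa\ln(y_c-y)=-\frac{\rho_m+p_m}{\rho_m}\,y\,g_3\prec1~.
\ee
So $y$ and $y_c-y$ are regular, and therefore so are $H$, $c-1$, $c$ and $\tan\theta$. The
function $\lambda/y\prec1$ is bounded below, so $\lambda$ and $M$ are regular too. Since
$c\ge1$, we have $\theta\le\theta_c$. This proves hypothesis \eqref{hyp}, and shows that
$\sigma$ and $\kappa$ are bounded.

The functions $g_i$ and the value $y_c$ depend only on
$(\alpha^2,\alpha^2\beta_0,\beta_1,\dots,\beta_4)$, and they do so continuously, including at
$\alpha=0$. The constants are therefore independent of $m$ and of the amounts of the fluids.
They are uniform on compact sets of these parameters on which $\beta_1$,
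$\alpha^2y(\mu^2-2H^2)/m^2$ and $\lambda/y$ have positive lower bounds and $H_\Lambda^2\ge0$.
Such sets may reach $\alpha=0$ and $H_\Lambda=0$. This is the meaning of uniformity in the main
text.

By regularity, $\pa c=O(c-1)$, and also $\pa\ln y=c-1$. Hence $\pa\ln\tan\theta$ and
$\pa\ln\lambda$ are $O(c-1)$, which gives the bound on $\theta'$ used in
Section~\ref{sec:whole}. From Eq.~\eqref{defs} and the second relation in Eq.~\eqref{cminus1},
\be\label{dlnx}
\pa\ln x=-2+\pa\ln(\rho_m+p_m)+O(c-1)~.
\ee
The middle term is negative. By Eq.~\eqref{gi}, we can choose $y_0\in[y_c/2,y_c)$ so that the
last term is at most $1$ for $y\ge y_0$. For $y\le y_0$ we have $c-1\ge1/C$, and Eq.~\eqref{L}
gives $\sqrt x=(c^2-1)/(2\kappa\epsilon)\ge1/(C\epsilon)$. This proves Eq.~\eqref{epochs}.

\section{Error of the reduction to the limiting equation}\label{app:B}

To keep track of the factor $s=\sin\theta_c$, we split any matrix as $X=X_e+X_o$, where $X_o$
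contains the entries that connect mode $1$ with mode $2$. We use the norm
$\|X\|_s=\|X_e\|+\|X_o\|/s$. It is submultiplicative because $s\le1$, and it equals $1$ on
diagonal unitary matrices. By Eq.~\eqref{Theta}, the propagator of Eq.~\eqref{two} between any
two times has norm at most $e^{\Theta/s}\le C$.

\emph{Reduction to two levels.} Since $\mathcal K_{12},\mathcal K_{21}\prec\cH s$, the relation
$B\prec\cH$ holds in this norm. The argument of Section~\ref{sec:iter} uses only matrix products
and entrywise division, so it applies in this norm as well, with the bound $e^{\Theta/s}$ in
place of unitarity. For $\psi_2(\eta_i)=0$ it gives
\be\label{B1}
\big|\sqrt P-|U_{21}(\eta_f)|\big|\le C\,s\,E_1~.
\ee
As $|U_{21}|\le Cs$ and $F\le1$, Eq.~\eqref{limit} is trivial unless $\Delta e^{CT}$ is small,
which we now assume.

\emph{Inside the window.} Let $\xi$ denote any quantity bounded by $C\Delta e^{CT}$ for
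$|N-N_\times|\le T$. Each of the three terms in Eq.~\eqref{Delta} is regular or identically
zero, so each is of this type throughout the window. In particular, the window lies in the
epoch $y\ge y_0$. Equation \eqref{gi} gives $y=y_c(1+\xi)$, and hence $\theta=\theta_c(1+\xi)$,
$\pa\theta=s\xi$ and $\lambda/(y\Gamma)=1+\xi$. Writing
$H^2=H_\Lambda^2+\rho_mg_2/(M_g^2g_1)$, we find $\sigma=\frac32(1+w)+\xi$. Equation \eqref{dlnx}
gives $\pa\ln x=-(5+3w)+\xi$, so that
\be
x=e^{-(5+3w)(N-N_\times)}(1+\xi)~.
\ee
Finally, $M^2(1+x)/k^2=(c^2-1)(1+1/x)=\xi$, whence $\omega_j=k(1+\xi)$. Using Eqs.~\eqref{K} and
\eqref{L}, we obtain
\be
\frac{\omega_{1,2}-k}{\cH}=\kappa\,\frac{1+x\mp D}{2\sqrt x}\,(1+\xi)~,\qquad
\frac{A}{\cH}=\pa\vartheta+s\,\xi~.
\ee
With every $\xi$ set to zero, these are the coefficients of Eq.~\eqref{model}, written in its
instantaneous eigenbasis and with $N$ as time. After removal of the common phase $e^{-ik\eta}$,
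the two generators thus differ by $\xi$ in the norm $\|\cdot\|_s$. The propagator of the
limiting equation is also bounded in this norm, since its coupling has total integral
$\theta_c$. By Duhamel's formula, the two propagators across the window differ by at most
$C\Delta e^{CT}$.

\emph{Outside the window.} On each side, the propagator differs from a diagonal unitary matrix
by at most $Cs^{-1}\int|A|\de\eta$ in the norm $\|\cdot\|_s$. We estimate this with
Eqs.~\eqref{Abound} and \eqref{epochs}. The epoch $y\le y_0$ contributes at most $CE_1$. Between
$y_0$ and the window, $x\ge e^{N_\times-N}$, and the contribution is at most $Ce^{-T}$. After
the window, $x\le e^{N_\times-N}$, and it is at most
\be
C\Big[\ln\frac{y_c}{y(N_\times)}+e^{-3T/4}\Big]\le C\big(\Delta+e^{-3T/4}\big)~.
\ee
For the limiting equation $A\,\de\eta=\de\vartheta$, and by Eq.~\eqref{vartheta} the variation
of $\vartheta$ outside the window is at most $Cse^{-2T}$.

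We now compose the three propagators, for the true system and for the limiting one. Diagonal
unitary factors do not change the modulus of the $(2,1)$ entry. Therefore
\be
\big||U_{21}(\eta_f)|-sF\big|\le C\,s\,\big(E_1+e^{-3T/4}+\Delta e^{CT}\big)~,
\ee
which together with Eq.~\eqref{B1} proves Eq.~\eqref{limit}.

\end{document}
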